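\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\ev}[2]{#1\langle #2\rangle}

\title{Free central extensions of groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every square-free $c\geq 3$ and every normal subgroup $R$ of a free group $F$, we determine the torsion subgroup of $F/[\gamma_cR,F]$, with no restriction on the torsion of $F/R$.
\end{abstract}
\maketitle

\section{Introduction}

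Let $F$ be a free group, $R$ a normal subgroup, and $G=F/R$. For $c\geq2$, write $\gamma_cR$ for the $c$th term of the lower central series of $R$. The group $F/\gamma_cR$ is torsion-free, because $F/R'$ is \cite{H}. Its free central extension
\[
1\to \gamma_cR/[\gamma_cR,F]\to F/[\gamma_cR,F]\to F/\gamma_cR\to1
\]
need not be, as Gupta \cite{G} discovered for $c=2$ and $R=F'$. The elements of finite order form a central subgroup $t_c=t_c(F,R)$. The problem of describing $t_c$ goes back to this example and to its homological explanation by Kuz'min \cite{K}.

St\"ohr showed that the exponent of $t_c$ divides $c$ when $c\geq3$ \cite{S87}. He also proved that $t_p\cong H_4(G;\Z/p)$ if $p$ is a prime and $G$ has no $p$-torsion \cite{S87}, and that $t_4\cong H_6(G;\Z/2)$ if $G$ has no $2$-torsion \cite{S93}. Johnson and St\"ohr \cite{JS} proved that $t_c=0$ if $c$ is not a prime power and $G$ has no nontrivial element of order dividing $c$. To our knowledge, every earlier description of $t_c$ for $c\geq3$ has such a hypothesis on $G$.

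Here we remove the hypothesis at every prime whose square does not divide $c$. The notation in the theorem is explained directly below it.

\begin{thm}\label{thm:main}
Let $R$ be any normal subgroup of $F$ and let $p$ be a prime.
\begin{enumerate}
\item If $p$ is odd, there is an exact sequence
\[
\bigoplus_{[C]}H_4(C;\Z/p)\xrightarrow{\ \alpha\ }H_4(G;\Z/p)\to t_p\to
\bigoplus_{[C]}H_1(F_C;C)\xrightarrow{\ \beta\ }H_3(G;\Z/p).
\]
\item If $c=pm$ with $m>1$ and $p\nmid m$, the $p$-primary part of $t_c$ is isomorphic to
\[
\bigoplus_{[C]}H_0\big(N_G(C);L^m(R/R')\otimes C\big).
\]
\end{enumerate}
\end{thm}

The sums run over the conjugacy classes of subgroups $C\leq G$ of order $p$. The free group $F_C$ is the preimage in $F$ of the normalizer $N_G(C)$, and both groups act on $C$ by conjugation. The module $L^m(R/R')$ is the $m$th free Lie power of the relation module. The map $\alpha$ is induced by the inclusions.

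To describe $\beta$, note that $H_1(F_C;C)$ is generated by the classes $f\otimes g$, where $g\in C$ and the image $\bar f\in G$ of $f\in F$ centralizes $C$. Indeed, these $f$ form a subgroup of index prime to $p$ in $F_C$. Let $[g]\in H_2(C;\Z/p)$ be the class whose Bockstein is $g\in C=H_1(C;\Z/p)$. Then
\begin{equation}\label{eq:beta}
\beta(f\otimes g)=\varphi_*([g]\times[1]),\qquad
\varphi\colon C\times\Z\to G,\quad \varphi(h,n)=h\bar f^{\,n},
\end{equation}
where $[1]$ is the standard generator of $H_1(\Z;\Z/p)$.

Since $c$ annihilates $t_c$, the theorem determines $t_c$ up to isomorphism for all $R$ and all square-free $c\geq3$. It falls short of the whole problem: we treat neither $c=2$ nor the $p$-primary part when $p^2\mid c$.

\section{Lie modules and partition posets}

Fix a prime $p$ and put $\Lambda=\Z_{(p)}$. Tensor products and homology are taken over $\Lambda$ unless other coefficients are shown. A lattice is a module that is free of finite rank over $\Lambda$. We write $V_G$ for coinvariants, and put $M=(R/R')\otimes_\Z\Lambda$. The Magnus--Witt isomorphism $\gamma_cR/\gamma_{c+1}R\cong L^c(R/R')$ gives
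\begin{equation}\label{eq:t}
t_c\otimes_\Z\Lambda\cong\tors L^c(M)_G .
\end{equation}

\begin{defn}
For a $\Lambda\Sigma_n$-lattice $K$ and a free $\Lambda$-module $V$, let
$\ev KV=(K\otimes V^{\otimes n})^{\Sigma_n}$.
Call $K$ negligible if it is projective and $K^{\Sigma_n}=0$.
\end{defn}

The trivial lattice gives the divided power $\Gamma^nV$. Let $\Lie(n)\subseteq\Lambda\Sigma_n$ be the lattice of multilinear Lie polynomials in $x_1,\dots,x_n$. Then $\ev{\Lie(n)}V=L^n(V)$. This holds because the Lie elements are the kernel of the reduced coproduct of the tensor algebra, and invariants commute with kernels.

For $n\geq2$ the coefficients of an element of $\Lie(n)$ add up to zero, so $\Lie(n)^{\Sigma_n}=0$. Hence every projective summand of $\Lie(n)$ is negligible. If in addition $p\nmid n$, the Dynkin idempotent shows that $\Lie(n)$ itself is negligible.

We shall use twice that, over a finite group, a short exact sequence of lattices splits if either of its end terms is projective.

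Let $W$ be the kernel of the augmentation of the permutation lattice $\Lambda e_1\oplus\dots\oplus\Lambda e_p$ of $\Sigma_p$. Over a field, the splitting in the next lemma is due to Bryant and St\"ohr \cite{BSt}. We derive the form that we need from the partition poset.

\begin{lemma}\label{lemma:p}
$\Lie(p)\cong W\oplus K$ with $K$ negligible.
\end{lemma}
\begin{proof}
For $p=2$ we have $\Lie(2)=W$. Let $p$ be odd and let $C\leq\Sigma_p$ be generated by a $p$-cycle. The poset $\Pi^*$ of nontrivial proper partitions of a $p$-element set has dimension $p-3$. Its reduced cohomology is concentrated in that degree, where it is $\Lie(p)$ twisted by the sign \cite{W}.

The invariant partitions of a regular $C$-set correspond to the subgroups of $C$ (White's lemma, see \cite[\S2]{M}). Thus $C$ fixes no element of $\Pi^*$, and it permutes the chains freely. The augmented cochain complex is therefore an exact sequence of $C$-modules
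\[
0\to\Lambda\to D^0\to\dots\to D^{p-3}\to\Lie(p)\to0
\]
with all $D^i$ free. So $\widehat H^i(C;\Lie(p))$ is zero for even $i$ and is $\Z/p$ for odd $i$. The same holds for $W$.

Send a monomial with first letter $x_i$ to $e_i$. This defines an equivariant map $\pi\colon\Lie(p)\to W$. It is onto, as it takes the left-normed bracket $[x_i,x_j,\dots]$ to $e_i-e_j$. By Jacobson's formula, the sum
\[
u=\sum_\sigma[x_1,x_{\sigma(2)},\dots,x_{\sigma(p)}]
\]
over the permutations of $\{2,\dots,p\}$ is congruent modulo $p$ to the sum of all multilinear monomials. In particular, $u$ is invariant modulo $p$. Its image $\pi(u)=(p-2)!\,(pe_1-\sum_j e_j)$ is nonzero modulo $p$.

Since $W^C=0$, the Bockstein $(W/p)^C\to H^1(C;W)$ is injective. Hence $\pi$ is nonzero on $H^1(C;-)$, and so it is an isomorphism on Tate cohomology. Its kernel $K$ is therefore projective over the Sylow subgroup $C$, hence over $\Sigma_p$. It follows that $\pi$ splits.
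\end{proof}

\begin{lemma}\label{lemma:W}
There are exact sequences, natural in the free $\Lambda$-module $V$,
\begin{gather}
0\to\ev WV\to V\otimes S^{p-1}V\to S^pV\to0,\label{eq:S}\\
0\to\ev WV\to V\otimes\Gamma^{p-1}V\to\Gamma^pV\to V/p\to0.\label{eq:Gamma}
\end{gather}
\end{lemma}
\begin{proof}
The augmentation defining $W$ induces the divided power product $V\otimes\Gamma^{p-1}V\to\Gamma^pV$, so this product has kernel $\ev WV$. In a basis $(v_i)$, its image is spanned by the elements $p\,v_i^{\otimes p}$ and by the divided monomials that involve at least two of the $v_i$. Thus $v\mapsto v^{\otimes p}$ identifies $V/p$ with the cokernel.

The algebra map $S^*V\to\Gamma^*V$ is bijective in degree $p-1$ and injective in degree $p$. This gives \eqref{eq:S}.
\end{proof}

We use the following case of the decomposition theorem of Bryant and Schocker \cite{BS}. Let $U$ be a finite-dimensional representation of a group over a field of characteristic $p$, and let $p\nmid m$. Then the submodule $L^p(L^m(U))$ of $L^{pm}(U)$ has a complement which is a direct summand of $U^{\otimes pm}$.

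\begin{lemma}\label{lemma:pm}
If $p\nmid m$, there is a negligible $\Lambda\Sigma_{pm}$-lattice $K$ and a natural isomorphism
$L^{pm}(V)\cong L^p(L^m(V))\oplus\ev KV$.
\end{lemma}
\begin{proof}
Substitution of brackets defines a map of lattices
\[
J=\operatorname{Ind}_{\Sigma_m\wr\Sigma_p}^{\Sigma_{pm}}\big(\Lie(p)\otimes\Lie(m)^{\otimes p}\big)\to\Lie(pm),
\]
and $\ev JV=L^p(L^m(V))$. Apply the decomposition theorem to the natural representation of $\operatorname{GL}_{pm}$ over an infinite field of characteristic $p$, and pass to the multilinear weight space. This shows that the map is injective modulo $p$, with projective cokernel. Its cokernel $K$ over $\Lambda$ is then a lattice with projective reduction, and so is projective. Hence $\Lie(pm)\cong J\oplus K$.
\end{proof}

\section{Projective modules and their Lie powers}

Let $X$ be the Cayley graph of $G$ with respect to a basis of $F$. The group $G$ acts freely on $X$, and $H_1(X)=M$. Let $Y$ be the unreduced suspension of $X$. We take one pole as base point and call the other one $\infty$. Then $Y$ is homotopy equivalent to a wedge of $2$-spheres, and $H_2(Y)=M$. Its reduced cellular chain complex is
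\[
E=\big(C_1(X)\to C_0(X)\to\Lambda\big),
\]
in degrees $2,1,0$. Dimension shifting along $E$ gives natural isomorphisms
\begin{equation}\label{eq:shift}
H_i(G;M/p)\cong H_{i+2}(G;\Z/p),\qquad i\geq1.
\end{equation}

For $K=\Lie(n)$ and after reduction modulo $p$, the following is a theorem of Kov\'acs and St\"ohr \cite{KS}.

\begin{prop}\label{prop:negl}
If $K$ is negligible, then $\ev KM$ is a projective $\Lambda G$-module. In particular, $\ev KM_G$ is torsion-free.
\end{prop}
\begin{proof}
Let $K$ be a lattice for $\Sigma_n$. The complex $E^{\otimes n}$ has homology $M^{\otimes n}$, in degree $2n$. The group $\Sigma_n$ permutes the factors of this homology without signs, because $M$ lies in even degree. The terms of positive degree are free $\Lambda G$-modules, and the term of degree $0$ is the trivial module.

As $K$ is projective, $(K\otimes-)^{\Sigma_n}$ is a summand of a sum of copies of the functor that forgets the $\Sigma_n$-action. It is therefore exact, and it preserves $G$-projectivity. It kills the term of degree $0$, as $K^{\Sigma_n}=0$. We get an exact sequence
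\[
0\to\ev KM\to P_{2n}\to\dots\to P_1\to0
\]
with all $P_i$ projective. This splits successively from the right.
\end{proof}

\begin{prop}\label{prop:proj}
For every projective $\Lambda G$-module $B$,
\[
\tors L^p(B)_G\cong\bigoplus_{[C]}(B\otimes C)_{N_G(C)}.
\]
\end{prop}
\begin{proof}
If $K$ is a projective lattice, $\ev KB$ is a summand of a sum of copies of $B^{\otimes p}$, and so is projective. By Lemma~\ref{lemma:p} we may thus replace $L^p(B)$ by $\ev WB$. The module $B\otimes S^{p-1}B$ is also projective. So \eqref{eq:S} embeds $H_1(G;S^pB)$ in $\ev WB_G$ with torsion-free cokernel. It remains to compute $H_1(G;S^pB)$.

For a subgroup $C$ of order $p$, consider
\[
\nu\colon B\to(S^pB)^C,\qquad \nu(b)=\prod_{h\in C}hb .
\]
This map is additive modulo $C$-norms, since $C$ permutes its nonempty proper subsets freely. The pairing $H_1(C)\otimes(S^pB)^C\to H_1(C;S^pB)$ vanishes on norms. Composing with corestriction, we obtain a homomorphism
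\[
\bigoplus_{[C]}(B\otimes C)_{N_G(C)}\to H_1(G;S^pB),
\]
natural in $B$.

Suppose that $B$ is free, with a free $G$-set $\Omega$ as $\Lambda$-basis. Then $S^pB$ is the permutation module on the multisets of size $p$ in $\Omega$. The stabilizer of such a multiset has order dividing $p$. It equals $C$ precisely when the multiset is a $C$-orbit. By Shapiro's lemma, $H_1(G;S^pB)$ has one summand $C$ for each class $[C]$ and each $N_G(C)$-orbit in $\Omega$. The source has the same summands, and our map matches them. Thus the map is bijective for free modules, and hence for their direct summands.
\end{proof}

\section{Torsion in free central extensions}

Proposition~\ref{prop:proj} does not apply to $M$, which need not be projective. Instead we realize \eqref{eq:Gamma} by a map of spaces and reduce its equivariant homology to that of the points with stabilizer of order divisible by $p$.

\begin{defn}
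An admissible morphism $(F,R)\to(F_1,R_1)$ is a homomorphism of free groups that carries $R$ into $R_1$, such that $F/R\to F_1/R_1$ is injective on every subgroup of order $p$.
\end{defn}

\begin{lemma}\label{lemma:key}
For odd $p$ there is an exact sequence, natural for admissible morphisms,
\[
\bigoplus_{[C]}H_{2p+1}(C)_{N_G(C)}\xrightarrow{\ \alpha'\ }H_4(G;\Z/p)\to\tors\ev WM_G\to
\bigoplus_{[C]}H_1(F_C;C)\xrightarrow{\ \beta'\ }H_3(G;\Z/p).
\]
\end{lemma}
\begin{proof}
Put $Y^{(n)}=Y^{\wedge n}/\Sigma_n$. For a single sphere, $(S^2)^{(n)}=\mathbf{CP}^n/\mathbf{CP}^{n-1}=S^{2n}$, and the projection from $(S^2)^{\wedge n}$ has degree $n!$. Expanding a wedge of $2$-spheres shows that the reduced homology of $Y^{(n)}$ is concentrated in degree $2n$. The transfer identifies it with $\Gamma^nM$, and the product of these spaces induces the divided power product; compare \cite{D}.

Let $Q$ be the mapping cone of $Y\wedge Y^{(p-1)}\to Y^{(p)}$. After subdivision it is a $G$-CW complex of dimension at most $2p+1$. By \eqref{eq:Gamma}, its only reduced homology groups are
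\[
H_{2p+1}(Q)=\ev WM,\qquad H_{2p}(Q)=M/p.
\]
Write $H^G_*$ for Borel homology. The spectral sequence converging to $\widetilde H^G_*(Q)$ has two rows. With \eqref{eq:shift} it gives the exact sequence
\begin{equation}\label{eq:rows}
\widetilde H^G_{2p+2}(Q)\to H_4(G;\Z/p)\to\ev WM_G\to\widetilde H^G_{2p+1}(Q)\to H_3(G;\Z/p).
\end{equation}

We next list the stabilizers. A point of $Y^{(p)}$ other than the base point is a multiset of size $p$. Suppose that exactly $j\geq1$ of its members differ from $\infty$. Since $G$ acts freely away from the poles, the stabilizer is finite of order dividing $j$. This order is divisible by $p$ only when the multiset is an orbit of a subgroup of order $p$. These orbits, with the base point and the point $\infty^p$, form the unreduced suspension of
\[
Z=\coprod_{|C|=p}X/C .
\]
In $Y\wedge Y^{(p-1)}$, all points other than the base point and $(\infty,\infty^{p-1})$ have finite stabilizers of order less than $p$.

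Let $Q'\subseteq Q$ be the mapping cone of the inclusion of these two points as the poles of the suspension of $Z$. Then $Q'$ is $G$-homotopy equivalent to the reduced suspension of $Z_+$. Every cell outside $Q'$ has a finite stabilizer of order prime to $p$. So $C_*(Q,Q')$ consists of projective $\Lambda G$-modules, in degrees at most $2p+1$. Consequently $H^G_i(Q,Q')$ vanishes for $i>2p+1$ and is torsion-free for $i=2p+1$. The sequence of the pair yields
\begin{equation}\label{eq:sing}
\widetilde H^G_{2p+2}(Q)\cong H^G_{2p+1}(Z),\qquad
\tors\widetilde H^G_{2p+1}(Q)\cong\tors H^G_{2p}(Z).
\end{equation}

Now $H^G_*(Z)=\bigoplus_{[C]}H^{N_G(C)}_*(X/C)$. The Borel construction of $X/C$ fibres over the graph $X/N_G(C)$ with fibre $BC$. This graph has fundamental group $F_C$, and the monodromy is conjugation. The homology of $C$ vanishes in positive even degrees, and $H_{2p-1}(C)\cong C^{\otimes p}\cong C$, naturally for isomorphisms of $C$. Therefore
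\[
H^G_{2p+1}(Z)=\bigoplus_{[C]}H_{2p+1}(C)_{N_G(C)},\qquad
H^G_{2p}(Z)=\bigoplus_{[C]}H_1(F_C;C).
\]
The second group is torsion.

As $H_4(G;\Z/p)$ is torsion, $\tors\ev WM_G$ is the full preimage of $\tors\widetilde H^G_{2p+1}(Q)$ in \eqref{eq:rows}. Substituting \eqref{eq:sing} gives the asserted sequence. An admissible morphism induces an equivariant map of Cayley graphs, and hence a map of the pairs $(Q,Q')$. This gives naturality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Lemma~\ref{lemma:p}, Proposition~\ref{prop:negl} and \eqref{eq:t} give $t_p\cong\tors\ev WM_G$. We identify the outer maps of Lemma~\ref{lemma:key} by naturality.

First take $(F,R)=(\Z,p\Z)$. Here $M$ has rank one, so $\ev WM=0$. Hence $\alpha'$ is onto and $\beta'$ is injective in this case. For general $(F,R)$, lifting a generator of a subgroup $C$ of order $p$ defines an admissible morphism from $(\Z,p\Z)$. So the summand indexed by $C$ has the same image under $\alpha'$ as $H_4(C;\Z/p)$ has under $\alpha$. Thus $\alpha'$ and $\alpha$ have the same image.

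Next let $C=\langle g\rangle$ have order $p$. Present $C\times\Z$ by the free group on $a,b$, with $a\mapsto g$ and $b$ mapping to the generator of $\Z$. We have
\[
H_3(C\times\Z;\Z/p)=H_3(C;\Z/p)\oplus\big\langle[g]\times[1]\big\rangle .
\]
The admissible morphism to $(\Z,p\Z)$ with $a\mapsto1$ and $b\mapsto0$ kills $b\otimes g$. Hence $\beta'(b\otimes g)=\lambda\,[g]\times[1]$ for some $\lambda\in\Z/p$, which depends only on $p$. The admissible morphism with $a\mapsto1$ and $b\mapsto1$ sends $b\otimes g$ to a nonzero class, whose image under $\beta'$ is nonzero. Hence $\lambda\neq0$.

For general $(F,R)$ and a class $f\otimes g$ with $g\neq1$, send $a$ to a lift of $g$ and $b$ to $f$. This is admissible, and it shows that $\lambda^{-1}\beta'$ is given by \eqref{eq:beta}. So $\beta$ is well defined and has the same kernel as $\beta'$.

(2) The lattice $\Lie(m)$ is negligible, so $B=L^m(M)$ is projective by Proposition~\ref{prop:negl}. The same proposition and Lemma~\ref{lemma:pm} show that $\tors L^{pm}(M)_G\cong\tors L^p(B)_G$. Now apply Proposition~\ref{prop:proj} and \eqref{eq:t}.
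\end{proof}

If $G$ has no $p$-torsion, the sums in Theorem~\ref{thm:main} are empty. We then recover the corresponding cases of \cite{S87} and \cite{JS}. For finite $G$, part (2) has a closed form.

\begin{cor}\label{cor:finite}
Let $G$ be finite and $F$ of finite rank $r$, and put $s=1+(r-1)|G|$. If $m>1$ and $p\nmid m$, the $p$-primary part of $t_{pm}$ is elementary abelian of rank
\[
\sum_{[C]}\frac1{m\,|N_G(C)|}\sum_{d\mid m}\mu(d)\,(s^{m/d}-1)
\sum_{\substack{h\in N_G(C)\\ h^d=1}}\omega_C(h),
\]
where $\omega_C\colon N_G(C)\to\Z_p^\times$ is the Teichm\"uller lift of the action on $C$.
\end{cor}
\begin{proof}
Since $L^m(M)$ is projective, the dimension of $(L^m(M)\otimes C)_{N_G(C)}$ is the average of $\chi\omega_C$ over $N_G(C)$, where $\chi$ is the character of $L^m(M)$. The complex $E$ shows that the character $\psi$ of $M$ is $s$ at the identity and $1$ elsewhere. Brandt's formula \cite{B} and $\sum_{d\mid m}\mu(d)=0$ give
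\[
\chi(h)=\frac1m\sum_{d\mid m}\mu(d)\,\psi(h^d)^{m/d}
=\frac1m\sum_{\substack{d\mid m\\ h^d=1}}\mu(d)\,(s^{m/d}-1).\qedhere
\]
\end{proof}

\begin{exmp}[Elementary abelian quotients]
Let $p$ be odd, $F$ of rank $r$, and $R=F'F^p$. The Pontryagin ring $H_*(G;\Z/p)$ is the tensor product of an exterior algebra on $r$ classes of degree one and a divided power algebra on $r$ classes of degree two. The image of $[g]$ in this ring is additive in $g$.

The image of $\alpha$ is spanned by the squares $[g]^2$, and has dimension $\binom{r+1}2$. The image of $\beta$ is spanned by the products of the $[g]$ with classes of degree one, and has dimension $r^2$. Since $F_C=F$ for every $C$,
\[
\dim t_p=\binom{r+3}4-\binom{r+1}2+r\,\frac{p^r-1}{p-1}-r^2 .
\]
\end{exmp}

\begin{exmp}[A torsion-free extension with $H_4(G;\Z/p)\neq0$]
Let $G=\Sigma_3$, $p=3$, and $F$ of rank $r$. There is one subgroup $C$ of order $3$. Its inclusion induces isomorphisms on $H_3(-;\Z/3)$ and $H_4(-;\Z/3)$, so $\alpha$ and $\beta$ are onto. The group $F_C=F$ acts nontrivially on $C$, so $H_1(F;C)$ has dimension $r-1$. Hence $t_3\cong(\Z/3)^{r-2}$. For $r=2$ the group $F/[\gamma_3R,F]$ is torsion-free, although $H_4(\Sigma_3;\Z/3)=\Z/3$.
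\end{exmp}

For $F$ of rank $2$, Theorem~\ref{thm:main} and Corollary~\ref{cor:finite} give the following groups.
\[
\begin{array}{c|ccccc}
G & C_2 & C_3 & C_2\times C_2 & \Sigma_3 & C_3\times C_3\\ \hline
t_3 & 0 & \Z/3 & 0 & 0 & (\Z/3)^6\\
t_6 & (\Z/2)^4 & (\Z/3)^2 & (\Z/2)^{30} & (\Z/2)^{56}\oplus(\Z/3)^5 & (\Z/3)^{20}
\end{array}
\]

\begin{thebibliography}{99}
\bibitem{B} A.~Brandt, \emph{The free Lie ring and Lie representations of the full linear group}, Trans. Amer. Math. Soc. \textbf{56} (1944).
\bibitem{BS} R.~M. Bryant and M.~Schocker, \emph{The decomposition of Lie powers}, Proc. London Math. Soc. (3) \textbf{93} (2006).
\bibitem{BSt} R.~M. Bryant and R.~St\"ohr, \emph{Lie powers in prime degree}, Q. J. Math. \textbf{56} (2005).
\bibitem{D} A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. (2) \textbf{68} (1958).
\bibitem{G} C.~K. Gupta, \emph{The free centre-by-metabelian groups}, J. Austral. Math. Soc. \textbf{16} (1973).
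\bibitem{H} G.~Higman, \emph{Finite groups having isomorphic images in every finite group of which they are homomorphic images}, Quart. J. Math. Oxford (2) \textbf{6} (1955).
\bibitem{JS} M.~Johnson and R.~St\"ohr, \emph{Free central extensions of groups and modular Lie powers of relation modules}, Proc. Amer. Math. Soc. \textbf{138} (2010).
\bibitem{KS} L.~G. Kov\'acs and R.~St\"ohr, \emph{Lie powers of relation modules for groups}, J. Algebra \textbf{326} (2011).
\bibitem{K} Yu.~V. Kuz'min, \emph{Free center-by-metabelian groups, Lie algebras and $\mathcal D$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977).
\bibitem{M} J.~M. M\o ller, \emph{Equivariant Euler characteristics of partition posets}, arXiv preprint, 2015.
\bibitem{S87} R.~St\"ohr, \emph{On torsion in free central extensions of some torsion-free groups}, J. Pure Appl. Algebra \textbf{46} (1987).
\bibitem{S93} R.~St\"ohr, \emph{Homology of free Lie powers and torsion in groups}, Israel J. Math. \textbf{84} (1993).
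\bibitem{W} M.~L. Wachs, \emph{On the (co)homology of the partition lattice and the free Lie algebra}, Discrete Math. \textbf{193} (1998).
\end{thebibliography}
\end{document}
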